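# A short proof of the functional central limit theorem for averaged stochastic approximation with Markovian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liang and Zhang proved a functional central limit theorem (FCLT) for the partial sums of nonlinear stochastic approximation driven by a Markov chain. The hard part of their proof is a uniform bound on a remainder that is not a martingale. We prove the same theorem, under the same hypotheses, by replacing that part with a deterministic inequality: the noise-driven part of the error, divided by the step size, is at most a constant times the oscillation of the noise martingale over windows of length $\lceil1/\eta_T\rceil$. The inequality follows from one induction. The proof needs no matrix products, Polyak–Juditsky weights, blocking or Jordan forms.

## 1. The theorem

Let $(\xi_t)_{t\ge0}$ be a Markov chain with kernel $P$, invariant law $\mu$ and arbitrary initial law. Put $\mathcal F_t=\sigma(\xi_0,\dots,\xi_t)$. Given $x_0\in\mathbb R^d$, consider

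$$x_{t+1}=x_t-\eta_tH(x_t,\xi_t),\qquad g(x)=\int H(x,\xi)\,\mu(d\xi),\qquad e_t=x_t-x^\star .$$

The kernel $P$ acts on the second argument of a function. The letter $C$ denotes finite constants independent of $t$ and $T$. The following are Assumptions 1–4 of [1].

**(A1)** We have $g(x^\star)=0$, and $g$ is differentiable at $x^\star$. Every eigenvalue of its Jacobian $G$ there has positive real part. Write $r(x)=g(x)-G(x-x^\star)$.

**(A2)** The chain is positive Harris recurrent and aperiodic. For every $x$, the Poisson equation $U(x,\cdot)-PU(x,\cdot)=H(x,\cdot)-g(x)$ has a $\mu$-centered solution. For some $p>2$, some measurable $L\ge1$, and all $x,y,\xi$,

$$\big\{P|U(x,\cdot)-U(y,\cdot)|^p(\xi)\big\}^{1/p}\le CL(\xi)|x-y|,\qquad \sup_t\mathbb E\big[L(\xi_t)^p+|U(x^\star,\xi_t)|^p\big]<\infty .$$

**(A3)** The step sizes are deterministic, positive and nonincreasing, with

$$\eta_t\to0,\qquad t\eta_t\to\infty,\qquad \frac{\eta_{t-1}-\eta_t}{\eta_{t-1}^2}\to0,\qquad \sum_t\eta_t^2<\infty .$$

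**(A4)** The trajectory satisfies:

- (i) $\sup_{t\ge1}\mathbb E\big[|H(x_t,\xi_t)|^p+L(\xi_{t-1})^p|e_t|^p\big]<\infty$;
- (ii) $T^{-1}\sum_{t=1}^T\mathbb E|e_t|^2\to0$;
- (iii) $\sum_{t=1}^T|r(x_t)|=o_p(\sqrt T)$.

For $t\ge1$, define

$$h_t=PU(x_t,\xi_{t-1}),\qquad \epsilon_t=h_t-U(x_t,\xi_t).$$

For a sequence $y=(y_t)_{t\ge1}$, let $\Pi_T[y]\in C([0,1],\mathbb R^d)$ be the polygonal path with value $T^{-1/2}\sum_{t=1}^ny_t$ at $n/T$, for $0\le n\le T$. Let $W$ be standard Brownian motion in $\mathbb R^d$.

**Theorem 1** ([1, Theorem 1]). *Under (A1)–(A4), the long-run covariance*

$$S=\lim_{T\to\infty}\frac1T\,\mathbb E_\mu\Big[\Big(\sum_{t=1}^TH(x^\star,\xi_t)\Big)\Big(\sum_{t=1}^TH(x^\star,\xi_t)\Big)^{\!\top}\Big]$$

*exists, and*

$$\big\|\Pi_T[e]-G^{-1}\Pi_T[\epsilon]\big\|_\infty\xrightarrow{p}0,\qquad \Pi_T[e]\Rightarrow G^{-1}S^{1/2}W .$$

*The weak convergence is in $C([0,1],\mathbb R^d)$ with the uniform norm.*

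## 2. Previous proofs and what is new

### Previous proofs

The central limit theorem for the endpoint $\Pi_T[e](1)$ is due to Ruppert, Polyak and Juditsky; see [2]. Liang [3] and Fort [4] treat Markov noise. Early functional limit theorems for averaged procedures, under other hypotheses, include [5, 6].

Lee, Liao, Seo and Shin [7] give a short proof of a partial-sum FCLT for stochastic gradient descent with martingale-difference noise and $\eta_t\propto t^{-\kappa}$, $1/2<\kappa<1$. They bound a maximum by a sum of $p$th moments and assume $p\ge2/(1-\kappa)>4$. That argument does not reach all $p>2$, or all the step sizes in (A3).

Li, Liang and Zhang [8] recently obtained convergence rates. They assume power-law steps and martingale-difference noise with bounded conditional moments, and they refer to [1] for Theorem 1.

The only proof of Theorem 1 at full strength that I know is the one in [1, Section 8 and Appendices A–E], which uses seven lemmas. It expands the partial sums in the Polyak–Juditsky weights

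$$A_j^n=\eta_j\sum_{k=j}^n\prod_{i=j+1}^k(I-\eta_iG)$$

and estimates four remainders. The difficult one, $\sum_{j\le n}(A_j^n-A_j^T)\epsilon_j$, is not a martingale in $n$.

### What is new

The contribution is the proof, and in particular the pathwise bound in Lemma 2. That bound reduces the difficult estimate to tightness of the noise martingale. Tightness comes for free, since the martingale FCLT is needed anyway to identify the limit.

| Task | Proof in [1] | This proof |
|---|---|---|
| Produce $G^{-1}$ | Bounds and asymptotics for $A_j^n$, and a convolution estimate (Lemma 3 there) | One telescoping sum and a variance bound |
| Bound the remainder uniformly | Blocking, diagonalization, the Chow and Burkholder inequalities, and a double limit (Lemma 5 there) | One deterministic induction |
| Allow non-diagonalizable $G$ | A transfer lemma and induction along Jordan blocks (Lemmas 4 and 6 there) | No separate argument |

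### Borrowed ideas

The Poisson decomposition is classical [9]. Lemma 3 below is the standard martingale approximation and follows the plan of [1, Lemma 1]; we prove it in full. Our variable $u_t$ is, up to an index shift, a rescaling of the auxiliary iterate of [1].

Dividing the recursion by the step size and summing is a familiar way to study the endpoint average; see, for example, [10]. Controlling a recursion pathwise through noise sums over short windows is in the spirit of Kushner and Clark [11].

### Results used without proof

Besides Doob's $L^2$ inequality, the proof of Theorem 1 uses three textbook facts. None of them concerns stochastic approximation.

**(F1) Ergodic theorem** [12, Theorem 17.0.1]. For a positive Harris chain with any initial law, and any $f\in L^1(\mu)$, we have $T^{-1}\sum_{t=1}^Tf(\xi_t)\to\mu(f)$ almost surely.

**(F2) Martingale FCLT** [13, Theorem VIII.3.33]. Let $(m_t)$ be martingale differences in $\mathbb R^d$ with $(|m_t|^2)$ uniformly integrable. Suppose that $T^{-1}\sum_{t=1}^T\mathbb E[m_tm_t^\top\mid\mathcal F_{t-1}]$ converges in probability to a constant matrix $\Sigma$. Then $\Pi_T[m]\Rightarrow\Sigma^{1/2}W$ in $C([0,1],\mathbb R^d)$. (Uniform integrability implies the Lindeberg condition. The limit is continuous, so step paths may be replaced by polygonal ones.)

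**(F3) Tightness** [14, Theorem 7.3]. If $X_T$ converges weakly in $C([0,1],\mathbb R^d)$ and $\theta_T\to0$, then $\sup_{|s-s'|\le\theta_T}|X_T(s)-X_T(s')|\xrightarrow{p}0$.

## 3. The proof

### 3.1 A deterministic inequality

**Lemma 2.** *Fix any norm on $\mathbb R^d$, vectors $(M_t)_{t\in\mathbb Z}$, integers $N\le T$ and $k\ge1$, and constants $0<a\le b$. Suppose that $v_N=0$ and that, for $N\le t\le T$,*

$$v_{t+1}=B_tv_t+M_t-M_{t-1},$$

*where, in the operator norm,*

$$\|B_t\|\le1-a\gamma_t,\qquad \|B_t-I\|\le b\gamma_t,\qquad \gamma_t\ge1/k .$$

*Put $K=(b+1)/a$ and $\omega=\max\{|M_t-M_{t-j}|:N-1\le t\le T,\ 0\le j\le k\}$. Then*

$$\max_{N\le t\le T+1}|v_t|\le(K+1)\,\omega .$$

*Proof.* Let $D_t=M_t-\frac1k\sum_{j=0}^{k-1}M_{t-j}$ be the deviation of $M$ from its moving average. Then $|D_t|\le\omega$ for $N-1\le t\le T$, and

$$D_t-D_{t-1}=M_t-M_{t-1}-\frac{M_t-M_{t-k}}k .$$

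Subtracting this from the recursion gives

$$v_{t+1}-D_t=B_t(v_t-D_{t-1})+(B_t-I)D_{t-1}+\frac{M_t-M_{t-k}}k .$$

The last two terms have norms at most $b\gamma_t\omega$ and $\gamma_t\omega$. Hence $s_t=|v_t-D_{t-1}|$ satisfies

$$s_{t+1}\le(1-a\gamma_t)s_t+a\gamma_tK\omega .$$

Since $s_N\le\omega\le K\omega$, induction gives $s_t\le K\omega$ for $N\le t\le T+1$. Finally, $|v_t|\le s_t+\omega$. ∎

### 3.2 The noise

**Lemma 3.** *The $\epsilon_t$ are martingale differences, and $h_t$ and $\epsilon_t$ are bounded in $L^2$. The limit $S$ exists, and $\Pi_T[\epsilon]\Rightarrow S^{1/2}W$.*

*Proof.* Put $U^\star=U(x^\star,\cdot)$ and $\ell_t=L(\xi_{t-1})|e_t|$. By (A2) and (A4)(i), the sequences $|U^\star(\xi_t)|^2$ and $\ell_t^2$ are uniformly integrable. Since $x_t$ is $\mathcal F_{t-1}$-measurable, conditioning on $\mathcal F_{t-1}$ and using (A2) gives

$$\mathbb E|U(x_t,\xi_t)-U^\star(\xi_t)|^2\le C\,\mathbb E\ell_t^2. \tag{1}$$

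Thus $U(x_t,\xi_t)$ is bounded in $L^2$. Its conditional mean given $\mathcal F_{t-1}$ is $h_t$, which proves the first assertion.

*Freezing the parameter.* Cauchy–Schwarz gives $\mathbb E\ell_t\le C(\mathbb E|e_t|^2)^{1/2}$, so $T^{-1}\sum_{t=1}^T\mathbb E\ell_t\to0$ by (A4)(ii). For every $R>0$ we have $\ell_t^2\le R\ell_t+\ell_t^2\mathbf 1\{\ell_t>R\}$. Uniform integrability therefore gives $T^{-1}\sum_{t=1}^T\mathbb E\ell_t^2\to0$.

Let $\epsilon_t^\star=PU^\star(\xi_{t-1})-U^\star(\xi_t)$. Conditional centering does not increase the $L^2$ norm, so Doob's inequality and (1) give

$$\mathbb E\big\|\Pi_T[\epsilon]-\Pi_T[\epsilon^\star]\big\|_\infty^2\le\frac CT\sum_{t=1}^T\mathbb E\ell_t^2\to0 .$$

*The frozen martingale.* Apply (F1) to $|U^\star|^2\wedge R$, take expectations, and let $R\to\infty$. This gives $\mu(|U^\star|^2)\le\sup_t\mathbb E|U^\star(\xi_t)|^2<\infty$. Hence

$$\Omega=P(U^\star U^{\star\top})-(PU^\star)(PU^\star)^\top$$

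is $\mu$-integrable. The martingale differences $\epsilon_t^\star$ have conditional covariance $\Omega(\xi_{t-1})$. Their squares are uniformly integrable, because conditional expectation preserves uniform integrability. By (F1) and (F2), $\Pi_T[\epsilon^\star]\Rightarrow\mu(\Omega)^{1/2}W$.

*The covariance.* The Poisson equation gives

$$\sum_{t=1}^TH(x^\star,\xi_t)=-\sum_{t=1}^T\epsilon_t^\star+PU^\star(\xi_0)-PU^\star(\xi_T).$$

For the stationary chain, the martingale on the right has covariance $T\mu(\Omega)$, and the other two terms are bounded in $L^2$. Thus $S$ exists and equals $\mu(\Omega)$. ∎

### 3.3 Proof of Theorem 1

The paths $\Pi_T[e]$ and $\Pi_T[\epsilon]$ are polygonal with the same nodes, and any fixed number of initial terms is $o_p(\sqrt T)$. By Lemma 3 and Slutsky's theorem, it suffices to show, for some fixed $N\ge1$, that

$$\max_{N\le n\le T}\Big|G\sum_{t=N}^ne_t-\sum_{t=N}^n\epsilon_t\Big|=o_p(\sqrt T). \tag{2}$$

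**Step 1: a contracting norm.** For $t\ge1$, put

$$\gamma_t=\eta_{t-1},\qquad \delta_t=\frac1{\gamma_{t+1}}-\frac1{\gamma_t}\ge0,\qquad B_t=I-\gamma_t(G-\delta_tI).$$

The first and third conditions in (A3) give $\gamma_t/\gamma_{t+1}\to1$, and then $\delta_t\to0$. Since $\eta_t^2$ is nonincreasing and summable, $t\eta_t^2\to0$. Hence

$$\sum_{t=1}^T\gamma_t=o(\sqrt T). \tag{3}$$

By (A1), the matrix $Q=\int_0^\infty e^{-sG^\top}e^{-sG}\,ds$ is positive definite and satisfies $G^\top Q+QG=I$. From now on, use the inner product $\langle x,y\rangle=x^\top Qy$ and its norm. This changes only constants.

For some $a>0$ we have $\langle x,Gx\rangle=\frac12x^\top x\ge2a|x|^2$. Put $b=\|G\|+\sup_t\delta_t$, so that $b\ge a$. For all large $t$ and all $x$,

$$|B_tx|^2\le\big(1-2\gamma_t(2a-\delta_t)+b^2\gamma_t^2\big)|x|^2\le(1-2a\gamma_t)|x|^2 .$$

We can therefore fix $N$ such that

$$\|B_t\|\le1-a\gamma_t,\qquad \|B_t-I\|\le b\gamma_t\qquad(t\ge N). \tag{4}$$

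**Step 2: divide by the step size.** Let $\nu_t=PU(x_{t+1},\xi_t)-PU(x_t,\xi_t)$. The recursion and the Poisson equation read

$$\frac{e_{t+1}}{\gamma_{t+1}}=\frac{e_t}{\gamma_t}+\delta_te_t-H(x_t,\xi_t),$$

$$H(x_t,\xi_t)=Ge_t+r(x_t)-\epsilon_t+h_t-h_{t+1}+\nu_t .$$

Consequently, $u_t=e_t/\gamma_t-h_t$ satisfies

$$u_{t+1}=B_tu_t+\epsilon_t+\rho_t,\qquad \rho_t=(B_t-I)h_t-\nu_t-r(x_t).$$

By (A2), $|\nu_t|\le C\eta_tL(\xi_t)|H(x_t,\xi_t)|$. Cauchy–Schwarz, (A2) and (A4)(i) then give $\mathbb E|\nu_t|\le C\gamma_t$. Lemma 3 and (4) give $\mathbb E|(B_t-I)h_t|\le C\gamma_t$. Thus (3) and (A4)(iii) imply

$$\sum_{t=N}^T|\rho_t|=o_p(\sqrt T).$$

**Step 3: remove $\rho_t$ and telescope.** Define

$$v_N=0,\qquad v_{t+1}=B_tv_t+\epsilon_t\quad(t\ge N). \tag{5}$$

By (4), the difference $z_t=u_t-v_t$ satisfies $a\gamma_t|z_t|\le|z_t|-|z_{t+1}|+|\rho_t|$. Also, $e_t-\gamma_tv_t=\gamma_t(z_t+h_t)$. Summing, and using (3) and Lemma 3 for the last term, we get

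$$\sum_{t=N}^T|e_t-\gamma_tv_t|\le\frac1a\Big(|u_N|+\sum_{t=N}^T|\rho_t|\Big)+\sum_{t=N}^T\gamma_t|h_t|=o_p(\sqrt T).$$

We may therefore replace $e_t$ by $\gamma_tv_t$ in (2). Summing (5) gives the exact identity

$$G\sum_{t=N}^n\gamma_tv_t-\sum_{t=N}^n\epsilon_t=\sum_{t=N}^n\delta_t\gamma_tv_t-v_{n+1}. \tag{6}$$

It remains to bound the two terms on the right, uniformly in $n\le T$.

**Step 4: the first term.** Let $\sigma^2=\sup_t\mathbb E|\epsilon_t|^2$. Since $v_t$ is $\mathcal F_{t-1}$-measurable,

$$\mathbb E|v_{t+1}|^2=\mathbb E|B_tv_t|^2+\mathbb E|\epsilon_t|^2\le(1-a\gamma_t)\,\mathbb E|v_t|^2+\sigma^2 .$$

As $\gamma_t$ is nonincreasing, induction gives $\mathbb E|v_t|^2\le\sigma^2/(a\gamma_t)$. Moreover,

$$\delta_t\sqrt{\gamma_t}=\big(1+\sqrt{\gamma_t/\gamma_{t+1}}\big)\big(\gamma_{t+1}^{-1/2}-\gamma_t^{-1/2}\big).$$

The first factor is bounded and the second telescopes. Since $T\eta_T\to\infty$,

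$$\mathbb E\sum_{t=N}^T\delta_t\gamma_t|v_t|\le C\sum_{t=N}^T\delta_t\sqrt{\gamma_t}\le C\eta_T^{-1/2}=o(\sqrt T).$$

**Step 5: the second term.** Let $M_t=\sum_{j=1}^t\epsilon_j$, with $M_t=0$ for $t\le0$, and let $k=\lceil1/\eta_T\rceil$. For $N\le t\le T$ we have $\gamma_t\ge\eta_T\ge1/k$. By (4), Lemma 2 applies to (5) on every sample path, and gives

$$\frac1{\sqrt T}\max_{N\le n\le T}|v_{n+1}|\le(K+1)\sup_{|s-s'|\le k/T}\big|\Pi_T[\epsilon](s)-\Pi_T[\epsilon](s')\big| .$$

Here $k/T\to0$ because $T\eta_T\to\infty$. By Lemma 3 and (F3), the right side tends to zero in probability.

Both terms on the right of (6) are thus $o_p(\sqrt T)$, uniformly in $N\le n\le T$. This proves (2), and with it Theorem 1. ∎

## 4. Two by-products

Neither of the following is needed for Theorem 1.

**Corollary 4.** *Theorem 1 remains true if its hypotheses are weakened in all of the following ways:*

1. *Aperiodicity is dropped.*
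2. *The condition $\sum_t\eta_t^2<\infty$ is replaced by $\sum_{t\le T}\eta_t=o(\sqrt T)$.*
3. *(A2) and (A4) hold only with $p=2$, and the sequences $|U(x^\star,\xi_t)|^2$ and $L(\xi_{t-1})^2|e_t|^2$ are uniformly integrable.*

*Proof.* Aperiodicity was never used. Square summability was used only to obtain (3). The condition $p>2$ was used only to obtain uniform integrability at the start of the proof of Lemma 3. ∎

Lemma 2 also gives the key technical lemma of [1] (Lemma 4 there), with a rate. No FCLT is assumed for the noise in this statement.

**Corollary 5.** *Let the eigenvalues of $G$ have positive real parts, and assume (A3). Let $(m_t)$ be martingale differences bounded in $L^p$ for some $p>2$. If $y_0=0$ and $y_{t+1}=(I-\eta_tG)y_t+\eta_tm_t$, then*

$$\Big\|\max_{0\le t\le T}\frac{|y_{t+1}|}{\sqrt T\,\eta_{t+1}}\Big\|_{L^p}\le C\,(T\eta_T)^{-(1/2-1/p)}\to0 .$$

*Proof.* Use the notation of Step 1. Then $u_t=y_t/\gamma_t$ satisfies $u_{t+1}=B_tu_t+m_t$, and $|y_{t+1}|/\eta_{t+1}\le C|u_{t+1}|$. Define $v$, $M$ and $k$ as in Steps 3 and 5, with $m$ in place of $\epsilon$. By (4), $|u_t-v_t|\le|u_N|$ for $t\ge N$. Lemma 2 gives

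$$\max_{1\le t\le T+1}|u_t|\le\max_{1\le t\le N}|u_t|+(K+1)\,\omega .$$

The first term is a fixed variable in $L^p$. For the second, the triangle inequality gives

$$\omega\le3\max_{0\le i\le T/k}\ \max_{0\le j\le k}|M_{ik+j}-M_{ik}| .$$

The Burkholder–Davis–Gundy inequality bounds the $p$th moment of a martingale's maximum by a constant times the $(p/2)$th moment of the sum of its squared increments. Each inner maximum therefore has $p$th moment at most $Ck^{p/2}$, and so $\mathbb E\omega^p\le C(T/k+1)k^{p/2}$. Since $k\asymp1/\eta_T$ and $k=O(T)$, the claim follows. ∎
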